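\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lma}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\brq}{^{[q]}}
\newcommand{\brp}{^{[p]}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ehk}{\mathrm{e}_{HK}}
\newcommand{\length}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\embdim}{\operatorname{embdim}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\inc}{\subseteq}

\title[Hilbert-Kunz multiplicity and double points]{Hilbert-Kunz multiplicity, F-signature and a characterization of double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

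\begin{document}

\begin{abstract}
We prove that a strongly F-regular local ring attains the Huneke-Leuschke upper bound for the Hilbert-Kunz multiplicity if and only if its Hilbert-Samuel multiplicity is at most two. This settles a question of Jeffries, Nakajima, Smirnov, Watanabe and Yoshida. In larger multiplicity we lower the bound by the F-signature times a constant that depends only on the dimension. We also prove that a formally unmixed local ring of dimension four with Hilbert-Kunz multiplicity less than two is F-rational, which was the first open case of a question of Watanabe and Yoshida.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Noetherian local ring $(R,\m,K)$ of dimension $d\geq 1$ and prime characteristic $p$. The letter $q>1$ always stands for a power of $p$, and $I\brq$ is the ideal generated by the $q$th powers of the elements of an ideal $I$. We write $\length$ for length, $\mu$ for the minimal number of generators, and $\e(R)$ for the Hilbert-Samuel multiplicity. We let $M_q$ be the ring $R$ viewed as an $R$-module through $c\mapsto c^q$.

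\begin{Def}
1. The {\it Hilbert-Kunz multiplicity} of an $\m$-primary ideal $I$ is $\ehk(I)=\lim_{q\to\infty}\length(R/I\brq)/q^d$, and $\ehk(R)=\ehk(\m)$.

2. Suppose that $R$ is F-finite, that is, $M_p$ is finitely generated. Write
\begin{equation}\label{dec}
M_q=R^{a_q}\oplus N_q,
\end{equation}
where $N_q$ has no nonzero free summand. The {\it F-signature} of $R$ is $s(R)=\lim_{q\to\infty}a_q/([K:K^q]q^d)$.
\end{Def}

The two limits exist by theorems of Monsky~\cite{M} and Tucker~\cite{T}. For Cohen-Macaulay rings, Huneke and Leuschke (Proposition 14 in~\cite{HL}) related them by the inequality
\begin{equation}\label{hl}
\ehk(R)\leq s(R)+(1-s(R))\,\e(R).
\end{equation}

A {\it double point}, that is, a Cohen-Macaulay local ring of multiplicity two, satisfies $\ehk(R)+s(R)=2$ (see Section 4 of~\cite{JNSWY}). So \eqref{hl} is an equality for double points, and a double point is F-rational as soon as $\ehk(R)<2$. We study one question about each of these facts. The first asks whether the equality is special to double points.

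\begin{Que}[Jeffries-Nakajima-Smirnov-Watanabe-Yoshida, Question 4.5 in~\cite{JNSWY}]\label{q1}
Let $R$ be an F-finite Gorenstein local ring for which \eqref{hl} is an equality. Must $\e(R)$ be at most $2$?
\end{Que}

\begin{Rem}
The question has to be read for strongly F-regular rings, that is, with $s(R)>0$. Indeed, in $K[[x,y,z]]/(x^3+y^6+z^6)$ with $p\geq5$, the Brian\c con-Skoda theorem puts $x$ in the tight closure of $(y,z)$, so that $s=0$ and $\ehk=\e=3$.
\end{Rem}

\begin{Rem}
For $s(R)>0$, Proposition 4.4 in~\cite{JNSWY} shows that the equality in Question~\ref{q1} holds exactly when every $N_q$ is an Ulrich module. The same paper improves \eqref{hl} for rings that are not Gorenstein, by counting the summands of $N_q$ isomorphic to the canonical module. For Gorenstein rings there are no such summands. Inequalities in the direction opposite to \eqref{hl} can be found in~\cite{CDHZ}.
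\end{Rem}

The second question asks whether the other fact extends to all rings. We call $R$ {\it formally unmixed} if $\dim\widehat R/P=d$ for every associated prime $P$ of $\widehat R$.

\begin{Que}[Watanabe-Yoshida, Question 1.11 in~\cite{WY}]\label{q2}
Let $R$ be formally unmixed with $\ehk(R)<2$. Must $R$ be F-rational?
\end{Que}

\begin{Rem}
Watanabe and Yoshida obtained a positive answer for $d\leq3$ and for $\e(R)=2$. In arbitrary dimension, F-rationality follows from $\ehk(R)<1+1/d!$, by Blickle and Enescu~\cite{BE}, and from $\ehk(R)<\e(R)/(\e(R)-1)$, see~\cite{BE} and~\cite{AE1}. We are not aware of an earlier answer to Question~\ref{q2} in any dimension $d\geq4$.
\end{Rem}

We answer Question~\ref{q1} for all $d$ and $p$, in two stronger forms. Section 3 contains a version with error term of a lemma of Lech. It shows that an F-pure Gorenstein ring has multiplicity at most $2$ once $N_q$ is Ulrich for a single $q$ (Theorem~\ref{ulrich}). Section 4 proves our main result, Theorem~\ref{main}: every F-finite Cohen-Macaulay local ring with $\e(R)\geq3$ satisfies
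$$\ehk(R)\leq s(R)+(1-s(R))\,\e(R)-\frac{s(R)}{(2d+2)^{d+2}}.$$

Section 5 estimates the Hilbert-Kunz multiplicity of four-dimensional hypersurfaces of multiplicity three. Section 6 deduces a positive answer to Question~\ref{q2} for $d=4$ and all $p$ (Theorem~\ref{dim4}). We do not settle Question~\ref{q2} for $d\geq5$.

\section{Conventions and known results}

The tight closure of $I$ is denoted by $I^*$, and $R$ is {\it F-rational} if its parameter ideals are tightly closed. For $\m$-primary $I$ one has $\ehk(I)=\ehk(I^*)$ (Theorem 8.17 in~\cite{HH2}) and $\e(I)/d!\leq\ehk(I)\leq\e(I)$, with equality on the right for parameter ideals.

An F-finite local ring is F-pure if and only if $a_q>0$ for one, equivalently every, $q$. It is strongly F-regular if and only if $s(R)>0$, see~\cite{AL}. A strongly F-regular local ring is a normal, Cohen-Macaulay, F-rational domain, and an F-finite Gorenstein F-rational ring is strongly F-regular.

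\begin{Def}
A maximal Cohen-Macaulay module $N$ is {\it Ulrich} if $\mu(N)=\e(N)$. We allow $N=0$. The {\it trace ideal} of a module $N$ is the sum of the ideals $\phi(N)$ with $\phi\in\Hom_R(N,R)$.
\end{Def}

If $K$ is infinite, $J$ is a minimal reduction of $\m$ and $N$ is maximal Cohen-Macaulay, then $\e(N)=\length(N/JN)$. Therefore
\begin{equation}\label{defect}
\e(N)-\mu(N)=\length(\m N/JN).
\end{equation}

We will sometimes complete $R$ and extend its coefficient field to an algebraic closure. This preserves $d$, $\e(R)$, $\ehk(R)$ and $s(R)$ (for the last, see Theorem 5.6 in~\cite{Y}). It also preserves being Cohen-Macaulay or formally unmixed. F-rationality descends from the new ring to $R$ by faithful flatness.

The other results that we quote are collected in one statement. For a real number $t\geq0$ let
$$v_t=\operatorname{vol}\Big\{\xi\in[0,1]^d : \sum\xi_i\leq t\Big\},$$
so that $v_t=\frac1{d!}\sum_{0\leq i\leq t}(-1)^i\binom di(t-i)^d$.

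\begin{Thm}\label{known}
(i) If $R$ is an F-finite Cohen-Macaulay domain of type $\tau\geq2$, then
$$\ehk(R)\leq(\tau+1)s(R)+(1-2s(R))\,\e(R).$$

(ii) If $R$ is formally unmixed, $K$ is infinite, $J$ is a minimal reduction of $\m$ and $r\geq\mu(\m/J^*)$, then $\ehk(R)\geq\e(R)(v_t-rv_{t-1})$ for all rational $t\geq1$.

(iii) If $R$ is a complete domain that is not F-rational, then $\length(R/J^*)\leq\e(J)-1$ for every ideal $J$ generated by a system of parameters.

(iv) If $R$ is a complete domain, then $\ehk(R_Q)\leq\ehk(R)$ for every prime $Q$.

(v) If $R$ is formally unmixed, $d\leq3$ and $\ehk(R)<2$, then $R$ is F-rational.

(vi) Let $(S,\n)$ be a power series ring over a perfect field, and let $R=S/(f)$ be a domain, $f\neq0$. If $c\in S$ satisfies $cf^{p-1}\notin\n\brp$ and $R_c$ is strongly F-regular, then $R$ is strongly F-regular.
\end{Thm}

\begin{proof}
For (i) see Proposition 4.1 in~\cite{JNSWY}. The volume estimate (ii) is Theorem 3.1 in~\cite{AE2}, which refines Theorem 2.2 in~\cite{WY}. Statement (iii) is due to Goto and Nakamura~\cite{GN}, (iv) to Kunz (Corollary 3.8 in~\cite{K2}), and (v) to Watanabe and Yoshida (Section 2 and Proposition 3.2 in~\cite{WY}). In (vi), Fedder's description of $\Hom_R(R^{1/p},R)$ in~\cite{F} shows that the map $R\to R^{1/p}$, $1\mapsto c^{1/p}$, splits. Theorem 3.3 in~\cite{HH1} then applies.
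\end{proof}

\section{Length estimates for almost independent elements}

Lech~\cite{L} called a sequence of elements independent if the coefficients of all its relations lie in the ideal that it generates. He showed that independence passes to factors, and Kunz~\cite{K1} used this to characterize regular rings. We need to allow the coefficients to lie in a slightly larger ideal. For $I=X$ the next lemma reduces to Lech's argument.

\begin{Lma}\label{lech}
Let $T$ be an Artinian local ring, $x_1,\ldots,x_r\in T$ and $X=(x_1^q,\ldots,x_r^q)$. Let $I\supseteq X$ be an ideal such that
\begin{equation}\label{indep}
\sum_{i=1}^rt_ix_i^q=0\quad\text{implies}\quad t_1,\ldots,t_r\in I.
\end{equation}
Let $1\leq b\leq q$ and $y=(x_1\cdots x_r)^{q-b}$. Then
$$\length\left(\frac{X:y}{(x_1^b,\ldots,x_r^b)}\right)\leq(2^r-1)\,\length(I/X).$$
\end{Lma}

\begin{proof}
For $0\leq j\leq r$ put
$$X_j=(x_1^b,\ldots,x_j^b,x_{j+1}^q,\ldots,x_r^q),\qquad y_j=(x_1\cdots x_j)^{q-b}.$$
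Then $X_j\inc X:y_j$. Let $\eta_j=\length((X:y_j)/X_j)$. Since $\eta_0=0$, it is enough to show that $\eta_j\leq2\eta_{j-1}+\length(I/X)$ for $j\geq 1$.

The ideal $Z=X_{j-1}:x_j^{q-b}$ satisfies $X_j\inc Z\inc X:y_j$. Multiplication by $x_j^{q-b}$ embeds $(X:y_j)/Z$ in $(X:y_{j-1})/X_{j-1}$, so
$$\length((X:y_j)/Z)\leq\eta_{j-1}.$$

Now take $t\in Z$ and write $tx_j^{q-b}=\sum_{i<j}t_ix_i^b+\sum_{i\geq j}t_ix_i^q$. Multiplying by $y_{j-1}x_j^b$ turns this into a relation on $x_1^q,\ldots,x_r^q$ in which $x_j^q$ has coefficient $y_{j-1}(t-t_jx_j^b)$. By \eqref{indep}, $t\in(x_j^b)+(I:y_{j-1})$. As $X_j=(x_j^b)+X_{j-1}$, we get
$$\length(Z/X_j)\leq\length((I:y_{j-1})/X_{j-1})\leq\length(I/X)+\eta_{j-1}.$$
Adding the two estimates completes the proof.
\end{proof}

We apply the lemma modulo the relative splitting ideals studied by Polstra and Smirnov~\cite{PS}. Let $R$ be F-finite and F-pure, and fix a decomposition \eqref{dec}. For an ideal $\fa$ put
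$$I_q(\fa)=\{c\in R:\phi(c)\in\fa\text{ for all }\phi\in\Hom_R(M_q,R)\}.$$
This is an ideal of $R$, because $c\mapsto\phi(hc)$ is again an $R$-linear map $M_q\to R$ for each $h\in R$. It contains $\fa\brq$. As a submodule of $M_q$ it equals $\fa R^{a_q}\oplus N_q(\fa)$, where
$$N_q(\fa)=\{c\in N_q:\phi(c)\in\fa\text{ for all }\phi\in\Hom_R(N_q,R)\}.$$
Since $N_q$ has no free summand, $N_q(\m)=N_q$.

\begin{Lma}\label{ringT}
Let $\m^2\inc\fa\inc\m$, and let $x_1,\ldots,x_r$ lift a basis of $\m/\fa$. Put
$$T=R/I_q(\fa),\qquad I=I_q(\m)T,\qquad X=(x_1^q,\ldots,x_r^q)T=\m\brq T.$$
Then \eqref{indep} holds, and
$$[K:K^q]\,\length(T/I)=a_q,\qquad\length(I/X)\leq\length(N_q/N_q(\fa)).$$
\end{Lma}

\begin{proof}
Let $N'=N_q/N_q(\fa)$, and regard $T$ as a quotient of $M_q$. This multiplies lengths by $[K:K^q]$, and
$$T=(R/\fa)^{a_q}\oplus N',\quad I=(\m/\fa)^{a_q}\oplus N',\quad X=(\m/\fa)^{a_q}\oplus\m N'.$$
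The statements on lengths follow. A relation $\sum t_ix_i^q=0$ projects to a relation $\sum x_i\bar t_i=0$ in $(R/\fa)^{a_q}$. Because $\m^2\inc\fa$ and the $x_i$ are linearly independent in $\m/\fa$, each $\bar t_i$ lies in $(\m/\fa)^{a_q}$. Hence $t_i\in I$.
\end{proof}

Choosing $\fa$ so that the error term vanishes, we find that the trace ideal of $N_q$ contains many minimal generators of $\m$.

\begin{Thm}\label{ulrich}
Let $R$ be F-finite and F-pure. Fix $q$, and let $\ft$ be the trace ideal of $N_q$.

(i) We have $\embdim(R/\ft)\leq d$.

(ii) If $R$ is Cohen-Macaulay and $N_q$ is Ulrich, then $R$ has minimal multiplicity. If moreover $R$ is Gorenstein, then $\e(R)\leq2$.
\end{Thm}

\begin{proof}
(i) Use Lemma~\ref{ringT} with $\fa=\ft+\m^2$, so that $r=\embdim(R/\ft)$. Here $N_q(\fa)=N_q$, hence $I=X$. Lemma~\ref{lech} with $b=1$ gives
$$X:(x_1\cdots x_r)^{q-1}=(x_1,\ldots,x_r)T\neq T.$$
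Let $L$ be a coefficient field of $T$. The map $L[Y_1,\ldots,Y_r]/(Y_1^q,\ldots,Y_r^q)\to T/X$, $Y_i\mapsto x_i$, is nonzero on the socle, so it is injective. Thus $a_q\geq[K:K^q]q^r$. On the other hand,
$$a_q\,\e(R)\leq\e(M_q)=[K:K^q]\,\e(\m\brq)=[K:K^q]\,q^d\,\e(R).$$
Therefore $r\leq d$.

(ii) Passing to $R[Y]_{\m R[Y]}$ preserves the Ulrich property and the conclusion of (i), since trace ideals commute with flat base change. So we may take $K$ infinite. By (i), $d$ general elements of $\m$ generate a minimal reduction $J$ with $J+\ft=\m$. By \eqref{defect} we have $\m N_q=JN_q$, hence $\m\ft=J\ft$. It follows that $\m^2=\m J+\m\ft=J\m$, which is minimal multiplicity. In the Gorenstein case $\m/J$ lies in the one-dimensional socle of $R/J$, so $\e(R)=\length(R/J)\leq2$.
\end{proof}

\begin{Rem}
The step from (i) to (ii) is close to a result of~\cite{CCHK}, where an Ulrich module with trace ideal $\m$ is shown to force minimal multiplicity. The Gorenstein hypothesis is needed for the bound $\e(R)\leq 2$. For $R=K[[x_1,\ldots,x_n]]/(x_ix_j:i\neq j)$ with $K$ perfect, $N_q$ is a sum of the Ulrich modules $K[[x_i]]$, while $\e(R)=n$.
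\end{Rem}

\section{Upper bounds for rings of multiplicity at least three}

Keeping the error term in Lemma~\ref{lech} leads to our main result.

\begin{Thm}\label{main}
Let $R$ be an F-finite Cohen-Macaulay local ring of dimension $d\geq1$ with $\e(R)\geq3$. Then
$$\ehk(R)\leq s(R)+(1-s(R))\,\e(R)-\frac{s(R)}{(2d+2)^{d+2}}.$$
Consequently, a strongly F-regular local ring gives equality in \eqref{hl} if and only if its multiplicity is at most $2$.
\end{Thm}

\begin{proof}
Regular rings and double points give equality in \eqref{hl}, so only the inequality needs proof. Write $\e=\e(R)$, $s=s(R)$ and
$$\gamma=s+(1-s)\e-\ehk(R).$$
If $s=0$ the assertion is $\ehk(R)\leq\e$. So assume $s>0$. We may also assume that $R$ is complete and $K$ is algebraically closed. Then $R$ is an F-pure domain.

If $R$ has type $\tau\geq2$, Theorem~\ref{known} (i) gives $\gamma\geq s(\e-\tau)\geq s$, because $\tau\leq\e-1$. It remains to treat Gorenstein rings.

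Put $\gamma_q=\e(N_q)-\mu(N_q)$. Since $N_q$ has rank $q^d-a_q$ and $\mu(N_q)=\length(R/\m\brq)-a_q$, we have
$$\lim_{q\to\infty}\gamma_q/q^d=\gamma.$$

Let $r=d+1$. As $R$ is not regular, $n=\embdim(R)\geq r$. Choose general minimal generators $x_1,\ldots,x_n$ of $\m$, so that for $1\leq i\leq r$ the ideal
$$J_i=(x_j:1\leq j\leq r,\ j\neq i)$$
is a minimal reduction of $\m$. Put
$$\fb_i=(x_j:1\leq j\leq n,\ j\neq i)+\m^2,\qquad\fa=\bigcap_{i=1}^r\fb_i=(x_{r+1},\ldots,x_n)+\m^2.$$
Let $T$, $I$ and $X$ be as in Lemma~\ref{ringT}. Finally, let $b=\lceil q/r\rceil$ and $y=(x_1\cdots x_r)^{q-b}$.

\medskip
{\bf Claim (1):} $\length(I/X)\leq r\gamma_q$.

The module $R/\fb_i$ has length $2$, has simple socle, and is killed by $J_i$. It therefore embeds in the Gorenstein Artinian ring $R/J_i$. So there is $u_i\in R$ with $J_i:u_i=\fb_i$. Since $\length(R/J_i)=\e\geq3$, the element $u_i$ is not a unit. This is the point where the argument fails for double points. We obtain a map
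$$N_q\longrightarrow\bigoplus_{i=1}^r\m N_q/J_iN_q,\qquad c\longmapsto(u_1c,\ldots,u_rc),$$
whose target has length $r\gamma_q$ by \eqref{defect}. If $c$ is in the kernel and $\phi\in\Hom_R(N_q,R)$, then $\phi(c)\in J_i:u_i=\fb_i$ for every $i$. So the kernel lies in $N_q(\fa)$, and the claim follows from Lemma~\ref{ringT}.

\medskip
{\bf Claim (2):} $\length(T/(X:y))$ is at most a constant $C$ independent of $q$.

Choose $\rho$ with $\m^{\rho+1}=J_1\m^\rho$. As $rb\leq q+d$, we have $y\in\m^{d(q-1)}$. Since $J_1$ has $d$ generators,
$$\m^{\rho+1}y\inc J_1^{d(q-1)+1}\inc J_1\brq\inc\m\brq.$$
Thus $C=\length(R/\m^{\rho+1})$ works.

\medskip
{\bf Claim (3):} $a_q\leq r^r\length(T/(x_1^b,\ldots,x_r^b)T)$.

We have $a_q=\length(T/I)\leq\length(T/X)$. Because $rb\geq q$, the ring $T/X$ is a quotient of $T/(x_1^{rb},\ldots,x_r^{rb})T$. The latter has a filtration with $r^r$ cyclic factors, each killed by $x_1^b,\ldots,x_r^b$.

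\medskip
Lemma~\ref{lech} and the three claims give
$$a_q\leq r^r\big(C+(2^r-1)r\gamma_q\big).$$
Divide by $q^d$ and let $q\to\infty$. We get $s\leq2^rr^{r+1}\gamma\leq(2d+2)^{d+2}\gamma$.
\end{proof}

\begin{Rem}
Under the identification of $M_q$ with $R^{1/q}$, the element $x_i^b$ is roughly an $r$th root of $x_i$, and Claim (2) is a statement of Brian\c con-Skoda type. Roots of parameters and the Brian\c con-Skoda theorem were combined in~\cite{AE1}, \cite{AE2} and~\cite{CDHZ} to get lower bounds for $\ehk(R)$ that are free of $p$.
\end{Rem}

\section{Lower bounds for triple points of dimension $4$}

In this section $K$ is algebraically closed and $S=K[[x_1,\ldots,x_5]]$, with maximal ideal $\n$. We rename the variables when convenient. Every change of variables preserves the ideals $\n\brq$.

Part (ii) of the next lemma is a weighted form of the standard dimension count for hypersurfaces, see Buchweitz and Chen~\cite{BC}. We write $t_+=\max(t,0)$.

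\begin{Lma}\label{count}
Let $0\neq f\in\n$.

(i) For every $q$ we have $\ehk(S/(f))\geq\length(S/(f,\n\brq))/q^4$.

(ii) Give $x_i$ a positive integer weight $w_i$. Put $W=\sum w_i$, and $w_E=\sum_{i\in E}w_i$ for $E\inc\{1,\ldots,5\}$. If all monomials of $f$ have weight at least $D>0$, then
$$\ehk(S/(f))\geq\frac{D}{384\,w_1\cdots w_5}\sum_E(-1)^{|E|}(W-2w_E)_+^4.$$
\end{Lma}

\begin{proof}
(i) For each power $q'$ of $p$, flatness of Frobenius on $S$ and the filtration by powers of $f$ give
$$(q')^5\length(S/(f,\n\brq))=\length(S/(f^{q'},\n^{[qq']}))\leq q'\length(S/(f,\n^{[qq']})).$$
Divide by $q^4(q')^5$ and let $q'\to\infty$.

(ii) Let $A=S/\n\brq$, and let $A_{\geq t}$ be the span of the monomials of weight at least $t$. Since $fA_{\geq t}\inc A_{\geq t+D}$,
\begin{equation}\label{window}
\length(A/fA)=\dim_K(0:_Af)\geq\dim_KA_{\geq t}-\dim_KA_{\geq t+D}.
\end{equation}
By inclusion-exclusion, the volume of $\{\xi\in[0,1]^5:\sum w_i\xi_i\leq t\}$ is
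$$V(t)=\frac1{120\,w_1\cdots w_5}\sum_E(-1)^{|E|}(t-w_E)_+^5.$$
For $\epsilon>0$, cover $[qW/2,\,qW/2+q\epsilon]$ by at most $q\epsilon/D+1$ intervals $[t,t+D)$ and add the corresponding inequalities \eqref{window}. Dividing by $q^5$ and letting $q\to\infty$ gives
$$\frac\epsilon D\,\ehk(S/(f))\geq V(W/2+\epsilon)-V(W/2).$$
Letting $\epsilon\to0$ we get $\ehk(S/(f))\geq DV'(W/2)$, as asserted.
\end{proof}

Call a form $G$ {\it split} if $G^{p-1}\notin\n\brp$. Suppose that we set some variables equal to zero and then take the part of lowest weight, for integer weights of any sign. If the result is split, then so is $G$, because $\n\brp$ is a monomial ideal.

\begin{Lma}\label{cubic}
Let $p\geq5$, and let $C\in S$ be a nonzero cubic form that is not split. After a linear change of variables, one of the following holds:

(A) $C\in(x,y)^3+(y^2w)$ for three of the variables $x,y,w$;

(B) $C$ involves only three variables and $C^{p-2}\notin\n\brp$.
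\end{Lma}

\begin{proof}
Write $C$ in the least possible number $m$ of variables. If $m\leq2$, then (A) holds. So let $m\geq3$. By minimality, the cubic $C=0$ in $\mathbb P^{m-1}$ has no triple point.

Suppose that it is smooth. We use the Jacobian argument found, for example, in~\cite{BS}. Let $a\leq p-2$ be maximal with $C^a\notin\n\brp$. Differentiating $C^{a+1}\in\n\brp$ shows that the partial derivatives of $C$ kill $C^a$ in $K[x_1,\ldots,x_m]/(x_1^p,\ldots,x_m^p)$. They are a regular sequence of $m$ quadrics, so their ideal contains all forms of degree $m+1$. As $C^a$ has a nonzero multiple in the socle degree $m(p-1)$, we get $3a\geq m(p-2)$. Hence $m=3$ and $a=p-2$, which is (B).

Otherwise the cubic has a double point. So $C=wQ+C_1$, where $Q\neq0$ and the variable $w$ occurs in neither $Q$ nor $C_1$. We will use the following observation three times.

\smallskip
$(*)$ A cubic of this shape with $\operatorname{rank}Q\geq2$ is split.
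\smallskip

\noindent Indeed, $wQ$ is a part of lowest weight, and it restricts to $wxy$ on a suitable linear subspace.

Thus we may take $Q=y^2$. After adding a linear form to $w$,
$$C=y^2w+yQ_1(x,u,v)+C_2(x,u,v).$$

If $C_2$ is not a scalar multiple of a cube, then the plane curve $C_2=0$ has a smooth point. We can then arrange that $C_2(x,u,0)=x^2u+\alpha xu^2+\beta u^3$. Set $v=0$ and give $x,u,y,w$ the weights $-1,2,3,-6$. The part of lowest weight is $y^2w+x^2u$. It is split, since its $(p-1)$st power contains $(y^2wx^2u)^{(p-1)/2}$. This contradiction lets us assume that $C_2=cx^3$ with $c\in K$.

If $c=0$, setting $w=0$ and applying $(*)$ to $yQ_1$ gives $\operatorname{rank}Q_1\leq1$. We may then take $Q_1\in Kx^2$, and (A) holds.

Let $c\neq0$. If $Q_1(0,u,v)\neq0$, we can arrange that $u^2$ occurs in $Q_1$ with a coefficient $c'\neq0$. Set $v=0$ and give $x,u,y,w$ the weights $0,-1,2,-4$. The part of lowest weight is $y^2w+c'yu^2+cx^3$. Its $(p-1)$st power contains the monomial
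$$(y^2w)^{\lfloor(p-1)/4\rfloor}(yu^2)^{(p-1)/2}(x^3)^{\lceil(p-1)/4\rceil},$$
whose exponents are all less than $p$ when $p\geq5$. This is again a contradiction, so $Q_1=x\ell$ for a linear form $\ell$. If $\ell\notin Kx$ we may take $\ell=u$, and then $C=u\cdot xy+(y^2w+cx^3)$ is split by $(*)$. Hence $Q_1\in Kx^2$, and (A) holds.
\end{proof}

\begin{Thm}\label{triple}
Let $f\in\n^3\setminus\n^4$ satisfy $\n f^{p-1}\inc\n\brp$. Then $\ehk(S/(f))\geq2$.
\end{Thm}

\begin{proof}
Let $C$ be the cubic part of $f$. The hypothesis says that
\begin{equation}\label{socle}
f^{p-1}\in K(x_1\cdots x_5)^{p-1}+\n\brp.
\end{equation}

\medskip
{\bf Case $p\geq5$.} Comparing degrees in \eqref{socle}, we see that $C$ is not split. So Lemma~\ref{cubic} applies.

In case (A), give $y$ weight $9$, $x$ weight $8$, and the other variables weight $6$. All monomials of $f$ have weight at least $24$. The sum in Lemma~\ref{count} (ii) is
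$$35^4-(3\cdot23^4+19^4+17^4)+(3\cdot11^4+3\cdot7^4+3\cdot5^4+1)=500262,$$
so $\ehk(S/(f))\geq500262/248832>2$.

In case (B), let $C=C(x_1,x_2,x_3)$, and let $G$ be the part of degree $4$ of $f(0,0,0,x_4,x_5)$. For the weights $4,4,4,3,3$, the part of lowest weight of $f^{p-1}$ is $(C+G)^{p-1}$. Its weight $12(p-1)$ is less than that of $(x_1\cdots x_5)^{p-1}$, so it lies in $\n\brp$ by \eqref{socle}. Its part of degree $4$ in $x_4,x_5$ is $-C^{p-2}G$. As $C^{p-2}\notin\n\brp$ and $p>4$, this forces $G=0$. Therefore all monomials of $f$ have weight at least $9$ for the weights $3,3,3,2,2$. This time the sum in Lemma~\ref{count} (ii) is
$$13^4-(2\cdot9^4+3\cdot7^4)+(5^4+6\cdot3^4+3)=9350,$$
so $\ehk(S/(f))\geq9350/4608>2$.

\medskip
{\bf Case $p=3$.} Let $A=S/\n^{[3]}$, of dimension $243$ over $K$. By Lemma~\ref{count} (i) it is enough to show that $\length(A/fA)\geq162$.

If $C\in\n^{[3]}$, then $fA\inc\n^4A$. The count in \eqref{window}, applied to the degrees $3,4,5,6$, gives $\length(A/fA)\geq30+45+51+45=171$.

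Otherwise we may assume that $C$ contains a monomial $x_1^2x_j$ with $j\neq1$. (If $C$ contains only cubes and squarefree monomials, among them $x_1x_2x_3$, substitute $x_1+x_2$ for $x_2$.) Put $x=x_1$. In $A$, the coefficient of $x^2$ in $f$ has order one in the other variables, so we can use it as a variable $y$. Write $A=B[x,y]/(x^3,y^3)$, where $B$ is generated by the remaining three variables. Then $\dim_KB=27$. Let $\sigma$ span the socle of $B$.

The coefficient of $x$ in $f$ has the form $b+yb_1$, with $b\in B$ and $b_1\in B[y]$ a nonunit. Substituting $x+b_1$ for $x$ brings $f$ to the form
$$f=x^2y+xb+g_0+yg_1+y^2a,$$
where $a,b,g_0,g_1$ are nonunits of $B$. By \eqref{socle}, $f^2\in Kx^2y^2\sigma$. The coefficient of $x^2$ in $f^2$ is $b^2+2yg_0+2y^2g_1$, so $b^2=0$, $g_0=0$ and $g_1=\kappa\sigma$ with $\kappa\in K$. The coefficient of $x$ then gives $ab=0$. Using also $\sigma a=\sigma b=0$, we compute
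\begin{align*}
xf&=x^2b+xy^2a+\kappa xy\sigma, & y^2f&=xy^2b,\\
xyf&=bf+\kappa xy^2\sigma, & x^2f&=a\,yf+\kappa\sigma f,\\
xy^2f&=b\,yf, & x^2yf&=\kappa\sigma\,yf,
\end{align*}
and $x^2y^2f=0$. Hence $fA\inc Bf+B\,yf+U$, where $U=B\,xf+xy^2(b,\sigma)B$.

If $b=0$, then $\dim_KU\leq26+1$, because $\sigma xf=0$. If $b\neq0$, then $\sigma\in bB\inc0:_Bb$. Taking the coefficient of $x^2$ maps $U$ onto $bB$, and the kernel lies in $xy^2(0:_Bb)$ because $0:_Bb$ kills $\sigma$. So again $\dim_KU\leq27$. In both cases $\dim_KfA\leq81$, as required.

\medskip
{\bf Case $p=2$.} Let $A=S/\n^{[4]}$, with maximal ideal $\m$. Then $\dim_KA=1024$ and $\m^{16}=0$. By Lemma~\ref{count} (i) it is enough to show that $\dim_K(0:_Af)\geq512$.

By \eqref{socle}, $f$ lies in the vector space $\m\,\m^{[2]}+Kx_1\cdots x_5$, which is stable under $GL_5(K)$. The dimension of $0:_Af$ is upper semicontinuous, so we may take $f$ general in this space. The orbit of $\sum x_i^3$ is dense in the span of the monomials $x_i^2x_j$, since the differential $(\ell_i)\mapsto\sum x_i^2\ell_i$ of the orbit map is onto. So we may assume that $C=\sum x_i^3$. Note that in $A$
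$$C^2=0,\qquad f^2\in\m^{10},\qquad f^3\in\m^{15}.$$

With multiplication by $C$ as differential, $A$ is the tensor product of five copies of $K[x]/(x^4)$ with differential $x^3$. The homology of one copy has basis $x,x^2$. So $H=(0:C)/CA$ has dimension $\binom5{j-5}$ in degree $j$ for $5\leq j\leq10$, and vanishes in other degrees. In particular $\dim_K(0:C)=(1024+32)/2=528$.

We first show, by descending induction on $j$, that
\begin{equation}\label{lift}
(0:f)\cap\m^j\inc f\m^{j-3}\qquad\text{for }j\geq11.
\end{equation}
Let $g\in(0:f)\cap\m^j$. Its part of degree $j$ is killed by $C$, so it equals $Cc$ for a form $c$ of degree $j-3\geq8$. Then $f^2c=0$, and $g-fc\in(0:f)\cap\m^{j+1}$. This proves \eqref{lift}.

Next let $g\in0:C$ be a nonzero form of degree $j$. If $j\geq7$, then $fg\in(0:f)\cap\m^{j+4}$. By \eqref{lift}, $fg=fc$ with $c\in\m^{j+1}$, so $g$ is the initial form of $g-c\in0:f$. If instead $g=Ch$ for a form $h$ of positive degree, then $f^2h\in(0:f)\cap\m^{j+7}$ and $j\geq4$. By \eqref{lift}, $f^2h=fc$ with $c\in\m^{j+4}$, so $g$ is the initial form of $fh-c\in0:f$.

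The forms of these two kinds span a subspace of $0:C$ of codimension $1+\dim_KH_5+\dim_KH_6=7$. Therefore $\dim_K(0:f)\geq521$.
\end{proof}

\section{The Watanabe-Yoshida question for rings of dimension $4$}

We need a duality estimate. For Cohen-Macaulay rings with $\m^2\inc J$ it is Corollary 3.4 in~\cite{AE1}, see also Proposition 3.5 in~\cite{JNSWY}.

\begin{Lma}\label{half}
Let $R$ be a complete local domain with infinite residue field, and let $J$ be a minimal reduction of $\m$. If $\m^2\inc J^*$, then $\e(R)\leq2\,\ehk(R)$.
\end{Lma}

\begin{proof}
Let $J=(x_1,\ldots,x_d)$, let $P=K[[x_1,\ldots,x_d]]\inc R$, and let $\omega=\Hom_P(R,P)$, an $R$-module of rank one. For any nonzero $c\in R$, the kernel and the cokernel of $c$ on $R/J\brq$ have length $O(q^{d-1})$. The same then holds on its Matlis dual
$$D_q=\Hom_P(R,P/(x_1^q,\ldots,x_d^q)).$$

Choose $c\neq0$ with $c(\m\brq)^2\inc J\brq$ for all large $q$. Multiplication by $c$ maps $\m\brq/J\brq$ into $(J\brq:\m\brq)/J\brq$, which is dual to $D_q/\m\brq D_q$. Hence
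$$\length(\m\brq/J\brq)\leq\length(D_q/\m\brq D_q)+O(q^{d-1}).$$

There is a nonzero $c'\in P$ such that multiplication by $c'$ on $R$ factors through a finite free $P$-module. Then $c'$ kills the cokernel of the natural map $\omega\to D_q$, so this cokernel has length $O(q^{d-1})$. Altogether,
$$\length(R/J\brq)\leq\length(R/\m\brq)+\length(\omega/\m\brq\omega)+O(q^{d-1}).$$
Divide by $q^d$ and let $q\to\infty$.
\end{proof}

\begin{Thm}\label{dim4}
Let $R$ be a formally unmixed local ring of dimension $4$ and any prime characteristic. If $\ehk(R)<2$, then $R$ is F-rational.
\end{Thm}

\begin{proof}
We may assume that $R$ is complete and $K$ is algebraically closed. By the associativity formula, $\ehk(R)<2$ forces the unmixed ring $R$ to be a domain. Suppose that $R$ is not F-rational. Let $J=(x_1,\ldots,x_4)$ be a minimal reduction of $\m$, and put $\e=\e(R)$. Theorem~\ref{known} (iii) gives $\length(R/J^*)\leq\e-1$. Also $\e\leq47$, because $\ehk(R)\geq\e/24$.

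Assume first that $\e\geq4$. By Lemma~\ref{half}, $\m^2\not\inc J^*$, and so
$$\mu(\m/J^*)\leq\length(R/J^*)-2\leq\e-3.$$
By Theorem~\ref{known} (ii), $\ehk(R)\geq\e\,(v_t-(\e-3)v_{t-1})$. The right side is concave in $\e$, so on each interval in the table it is smallest at an endpoint.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c||c}
$\e$ & $t$ & $v_t$ & $v_{t-1}$ & $\ehk(R)\geq$\\ \hline
$4$ & $5/2$ & $307/384$ & $77/384$ & $115/48$\\
$5\leq\e\leq10$ & $2$ & $1/2$ & $1/24$ & $25/12$\\
$11$ & $7/4$ & $2077/6144$ & $81/6144$ & $15719/6144$\\
$12\leq\e\leq47$ & $3/2$ & $77/384$ & $1/384$ & $17/8$
\end{tabular}
\end{center}
\medskip

All entries in the last column exceed $2$. Therefore $\e\leq3$. If $J^*=\m$, then $\ehk(R)=\ehk(J)=\e\geq2$. So $\e=3$ and $\m=J^*+(z)$ for some $z\notin J^*$.

The ring $R$ has rank $3$ over $P=K[[x_1,\ldots,x_4]]$. As $z\notin J$ and $P$ is normal, $z$ is not in the fraction field of $P$. Hence $R_0=P[z]$ has the same fraction field as $R$, and $R_0\cong S/(f)$, where $S=K[[x_1,\ldots,x_5]]$ and $f\in P[x_5]$ is the minimal polynomial of $z$. Let $\m_0$ be the maximal ideal of $R_0$. Since $R$ has rank one over $R_0$ and $(\m_0R)^*=\m$,
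$$\ehk(R_0)=\ehk(\m_0R)=\ehk(R)<2,\qquad\e(R_0)=\e(\m_0R)=3.$$
So $f$ has order $3$, and Theorem~\ref{triple} provides $c\in\n$ with $cf^{p-1}\notin\n\brp$.

For a prime $Q\neq\m_0$ of $R_0$, the excellent domain $(R_0)_Q$ is formally unmixed of dimension at most $3$. It is F-rational by Theorem~\ref{known} (iv) and (v). Being Gorenstein and F-finite, it is strongly F-regular. Thus $(R_0)_c$ is strongly F-regular, and so is $R_0$ by Theorem~\ref{known} (vi). In particular $R_0$ is normal. Hence $R=R_0$ is F-rational, a contradiction.
\end{proof}

\begin{Rem}
The constant $2$ in Theorem~\ref{dim4} is optimal, since every double point that is not F-rational has Hilbert-Kunz multiplicity $2$.
\end{Rem}

\end{document}
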